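\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\def\E{\mathbb E}\def\P{\mathbb P}\def\Q{\mathbb Q}\def\W{\mathbb W}\def\R{\mathbb R}
\def\d{{\rm d}}\def\e{{\rm e}}\def\m{{\bf m}}\def\L{\mathscr L}
\def\vv{\varepsilon}\def\pp{\partial}\def\nn{\nabla}\def\sm{\preceq}
\def\Ent{{\rm Ent}}\def\Hess{{\rm Hess}}\def\Id{{\rm Id}}

\title{\bf Precise Small Deviations in Wasserstein Distance for Empirical Measures of Diffusion Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
Let $\mu_t$ be the empirical measure of the diffusion with generator $\Delta+\nabla V$ on a compact $d$-dimensional manifold $M$ of volume $|M|$. If $M$ has a boundary, the process is killed at its hitting time $\tau$. Let $\mu_0$ be the limit of $\mu_t$ given survival. For $d\le3$ and $t^{-1}(\log t)^{25}\le\varepsilon\ll t^{-1/2}$ we prove
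$$-\log\mathbb P\big(\mathbb W_2(\mu_t,\mu_0)\le\varepsilon\,\big|\,t<\tau\big)\sim c_d|M|^{\frac4{4-d}}(t\varepsilon^2)^{-\frac d{4-d}}$$
with explicit $c_d$. For all $d\ge3$ and $\varepsilon\le ct^{-1/(d-2)}$, the left side has order $t^{-1}\varepsilon^{2-2d}$. On closed $4$-manifolds we find a continuous family of exponents. As a consequence, we determine the least value of $\mathbb E\,\mathbb W_2(\mu_t,\mu_0)^2$ that a path-dependent drift of bounded mean square can achieve on a closed manifold. It is asymptotic to an explicit multiple of $t^{-4/d}$ for $d=2,3$ and to half of the uncontrolled value for $d=4$, and it has the uncontrolled order for $d\ge5$.
\end{abstract}

\section{Introduction}

Let $M$ be a compact connected Riemannian manifold of dimension $d$, with distance $\rho$, volume $|M|$ and interior $M^\circ$. Its boundary $\pp M$ is smooth or empty, and in the latter case $M$ is called closed. Take $V\in C^\infty(M)$ for which $\mu(\d x):=\e^{V(x)}\d x$ has mass one. Let $X_t$ be the diffusion with generator $L:=\Delta+\nn V$, killed at the hitting time $\tau$ of $\pp M$. Denote by $\lambda_0$ the first Dirichlet eigenvalue of $-L$, by $\phi_0>0$ its unit eigenfunction in $L^2(\mu)$, and put $\mu_0:=\phi_0^2\mu$. For closed $M$ we have $\tau=\infty$, $\lambda_0=0$ and $\mu_0=\mu$. We fix an initial distribution $\nu$ with $\nu(M^\circ)>0$, and write
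$$\P_t:=\P^\nu(\,\cdot\,|\,t<\tau),\qquad \mu_t:=\frac1t\int_0^t\delta_{X_s}\d s,\qquad W_t:=\W_2(\mu_t,\mu_0),$$
where $\W_2$ is the quadratic Wasserstein distance for $\rho$. The expectation under $\P_t$ is $\E_t$.

Wang \cite{W21} computed the limit of $t\W_2(\E_t\mu_t,\mu_0)$, and Wang and Wu \cite{WW} found the rate when this limit is infinite. For the random measure $\mu_t$ itself, $\E_tW_t^2$ has order $t^{-1}$ if $d\le3$ and $t^{-2/(d-2)}$ if $d\ge5$, by Wang and Zhu \cite{WZ} and Wang \cite{W23}. On closed $4$-manifolds, Trevisan, Wang and Zhu \cite{TWZ} proved
\begin{equation}\label{TWZ}\E_tW_t^2\sim\frac{|M|\log t}{8\pi^2t}.\end{equation}
Without killing, \cite{WZ} also contains a limit law for $tW_t^2$ when $d\le3$, and a large deviation principle with speed $t$ for values of $W_t$ of order one.

These results concern paths that are typically or badly equidistributed. We ask how well a single path can be equidistributed, and at what cost in probability. The large deviation principle does not answer this, since its rate function vanishes at $0$. Our main result is the following.

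\begin{thm}\label{T1}
$(1)$ Let $d\le3$, and let $\vv=\vv_t$ satisfy $t\vv^2\to0$. Assume that $\vv\ge t^{-1}(\log t)^{25}$, or that $M$ is a closed surface and $\vv\ge t^{-p}$ for some $p>0$. Then
\begin{equation}\label{main}\lim_{t\to\infty}(t\vv^2)^{\frac d{4-d}}\log\P_t(W_t\le\vv)=-c_d|M|^{\frac4{4-d}},\end{equation}
where $c_1=3\cdot2^{-8/3}$, $c_2=\frac1{64}$ and $c_3=\frac1{768\pi^4}$.

$(2)$ Let $d=4$ and let $M$ be closed. For every $a\in(0,1)$,
$$\P_t\Big(W_t^2\le a\,\frac{|M|\log t}{8\pi^2t}\Big)=\exp\big[-t^{2-2a+o(1)}\big],\qquad t\to\infty.$$

$(3)$ Let $d\ge3$. There are constants $c,C>0$ such that
$$\frac c{t\vv^{2d-2}}\le-\log\P_t(W_t\le\vv)\le\frac C{t\vv^{2d-2}},\qquad t\ge1,\ 0<\vv\le ct^{-\frac1{d-2}}.$$
\end{thm}

This determines how much a diffusion sampler can gain by using its own history. Let $M$ be closed, and fix $x\in M$ and $E>0$. Consider all processes on $[0,t]$ that start at $x$ and solve the martingale problem for $L+b_s$, where $b_s\in T_{X_s}M$ is any progressively measurable drift with
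$$\frac1t\,\E\int_0^t|b_s|^2\d s\le E.$$
Let $\mathscr R_t(E)$ be the infimum of $\E\,\W_2(\mu_t,\mu)^2$ over these processes.

\begin{thm}\label{T2}
As $t\to\infty$,
$$\mathscr R_t(E)\sim\begin{cases}\dfrac{|M|^2}{16E}\,t^{-2},&d=2,\\[2mm]
\Big(\dfrac{|M|^4}{192\pi^4E}\Big)^{1/3}t^{-4/3},&d=3,\\[2mm]
\dfrac{|M|\log t}{16\pi^2t},&d=4,\end{cases}$$
and $\mathscr R_t(E)$ has order $t^{-2/(d-2)}$ for $d\ge5$.
\end{thm}

\paragraph{Remark 1.1.}
(1) The limit law in \cite{WZ} is a weighted chi-square series, and the constant in \eqref{main} is its classical small ball constant, see \cite{NP}. For closed $M$ this gives \eqref{main} when $t\vv^2$ tends to zero sufficiently slowly. Theorem \ref{T1} shows that the Gaussian answer persists far beyond the Donsker--Varadhan scale $\e^{-ct}$, down to probabilities $\exp[-t^{3-o(1)}]$ when $d=3$. By part (3) it fails for $d=3$ and $\vv\ll t^{-1}$, so the range is then optimal up to the logarithm. No convexity of $\pp M$ is needed.

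(2) The upper bound in \eqref{main} is proved whenever $t\vv^2\to0$ and $t\vv^{d-2}\to\infty$. We do not prove the lower bound in all of this range, nor part (2) for killed processes.

(3) Repulsion from the past as a means of exploration appears in \cite{BG,DHE}, and \cite{BCT} treats control by the occupation measure on a fixed time horizon. We know of no earlier optimal rate over all adapted drifts. Our use of the $H^{-1}$ norm as a linearization of $\W_2$ follows \cite{AST,WZ,W21}.

\medskip
Section 2 collects basic facts and shows how to make the process visit a prescribed measure. In Section 3 we bound the probabilities from above, using orthogonal martingales attached to small cubes. In Section 4 we bound them from below, by constructing a diffusion that corrects its past errors in an asymptotically optimal way. Section 5 completes the proofs.

\section{Some preparations}

We write $a\sm b$ if $a\le Cb$, and $a\asymp b$ if $a\sm b\sm a$. Constants do not depend on $t$ or on parameters that vary with $t$. Let $\rho_\pp$ be the distance to $\pp M$ (infinite for closed $M$), and put
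$$a_d:=\frac{(4\pi)^{-d/2}}{\Gamma(1+d/2)},\qquad
\kappa:=a_d|M|\int_0^\infty\frac{x^{d/2-1}}{1+x^2}\d x=\frac{\pi a_d|M|}{2\sin(\pi d/4)}\quad(d\le3).$$

The following facts are standard, see \cite[Section 2]{W21} and \cite[Section 2]{W23}. The Dirichlet semigroup $P_s^D$ has kernel $p_s^D\sm(1\wedge s)^{-d/2}$, and $\P^\nu(t<\tau)\asymp\e^{-\lambda_0t}$. The operator $L_0:=L+2\nn\log\phi_0$ generates a conservative diffusion in $M^\circ$ that is reversible for $\mu_0$. If $\pp M\ne\emptyset$, then $\phi_0\asymp\rho_\pp$, and the heat kernel of $L_0$ with respect to $\mu_0$ is $\sm(1\wedge s)^{-(d+2)/2}$. By Weyl's law, $-L_0$ has $(a_d|M|+o(1))\lambda^{d/2}$ eigenvalues below $\lambda$.

Under $\P_t$, the generator at time $s\le t$ is $L_0+\mathbf b_{t-s}$, where $\mathbf b_u:=2\nn\log(\phi_0^{-1}P_u^D1)$. The spectral expansion and interior regularity give
\begin{equation}\label{drift}\int_0^\infty\sup_K|\mathbf b_u|\,\d u<\infty\quad\text{for compact }K\subset M^\circ.\end{equation}

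For a probability measure $\sigma$ and $F\in C_c^2(M^\circ)$, Taylor's formula along shortest curves, integrated against an optimal coupling, yields
\begin{equation}\label{taylor}|\sigma(F)-\mu_0(F)|\le\mu_0(|\nn F|^2)^{1/2}\W_2(\sigma,\mu_0)+\tfrac12\|\Hess_F\|_\infty\W_2(\sigma,\mu_0)^2.\end{equation}
Here we use that shortest curves are geodesics near the support of $F$.

Let $\Ent$ denote relative entropy. For $F\ge0$ and an event $\Omega$ with $\Q(\Omega)>0$, Jensen's inequality under $\Q(\cdot|\Omega)$ and $x\log x\ge-1/\e$ give
\begin{equation}\label{ent}-\log\E_\P[\e^{-F}1_\Omega]\le\frac{\E_\Q[F1_\Omega]+\Ent(\Q|\P)+1}{\Q(\Omega)}.\end{equation}

We call the event in the next lemma a \emph{tour of $\sigma$ with precision $R$}. Let $\mathcal N_\sigma(u)$ be the least number of balls of radius $u$ that cover the support of $\sigma$.

\begin{lem}\label{tour}
Let $K\subset M^\circ$ be compact. There are $C,R_0>0$ such that the following holds for all $x\in K$, $T>0$, $R\le R_0$ and probability measures $\sigma$. With $D:=1+\sum_{l\ge0:\,2^{-l}\ge R}4^{-l}\mathcal N_\sigma(2^{-l})$,
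$$\P^x\big(T<\tau,\ \rho(X_T,x)\le R,\ \W_2(\mu_T,\sigma)\le CR\big)\ge\exp\Big[-\frac{C(T+D)^2}{TR^2}\Big].$$
\end{lem}

\begin{proof}
(a) Let $\rho_\pp(y),\rho_\pp(y')\ge2R$, $a\ge R+\rho(y,y')$ and $s\le R^2$. We claim that, from any point of $B(y,R)$, with probability at least $\e^{-Ca^2/s}$ the process stays in $M^\circ\cap B(y,Ca)$ up to time $s$ and ends in $B(y',R)$.

Join the starting point to $y'$ by a curve of length $\sm a$ in $\{\rho_\pp\ge R\}$, and mark on it $p=\lceil C'a^2/s\rceil$ equally spaced points. For large $C'$, their spacing is at most $u:=\sqrt{s/p}\le R/\sqrt{C'}$. By scaling, with probability bounded below, the process passes in time $u^2$ from the $u$-ball around one mark to the $u$-ball around the next, while staying within $4u$ of the first. The Markov property gives the claim.

(b) Take minimal coverings at the radii $2^{-l}\in[R,1]$. Assign each point of the support to a nearest centre of the finest covering, and each centre to a nearest centre of the next coarser covering. This gives nested partitions. Level $l$ has at most $\mathcal N_\sigma(2^{-l})$ cells, of diameter $\sm2^{-l}$. Order the finest cells lexicographically, and cut $\sigma$ in this order into $n:=\lceil(T+D)/R^2\rceil$ pieces $\sigma_i$ of equal mass. At most $2\mathcal N_\sigma(2^{-l})$ of the measures $\sigma_{i-1}+\sigma_i$ are not carried by a single cell of level $l$.

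Put $x_0=x_n=x$. For $0<i<n$ choose $x_i$ within $2R$ of ${\rm supp}\,\sigma_i$ with $\rho_\pp(x_i)\ge2R$. By the count above, the numbers $a_i:=R+\rho(x_{i-1},x_i)+\sup_{{\rm supp}\,\sigma_i}\rho(x_i,\cdot)$ satisfy
$$\sum_ia_i^2\sm nR^2+D\sm nR^2.$$
Apply (a) successively to the pairs $(x_{i-1},x_i)$, with $s=T/n$. The resulting event has probability at least $\exp[-Cn^2R^2/T]$. On it, coupling the $i$-th part of the path with $\sigma_i$ gives $\W_2(\mu_T,\sigma)^2\sm n^{-1}\sum_ia_i^2\sm R^2$.
\end{proof}

\section{Upper bound estimate}

For $N\ge1$, let $E_N$ be the space of real trigonometric polynomials on $[0,1]^d$, with frequencies in $2\pi\mathbb Z^d$ of length at most $N$, whose normal derivatives of orders $0,\dots,4$ vanish on the faces. These are $O(N^{d-1})$ linear conditions, and the extensions by zero are $C^4$. Choose a basis $\psi_1,\dots,\psi_n$ of $E_N$ and numbers $\gamma_j>0$ with
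$$\int\langle\nn\psi_j,\nn\psi_l\rangle=\delta_{jl},\qquad\int\langle\nn\Delta\psi_j,\nn\Delta\psi_l\rangle=\gamma_j^2\delta_{jl}.$$
Since $\|\nn\Delta\psi\|_2\le\lambda\|\nn\psi\|_2$ on $E_{\sqrt\lambda}$, the min-max principle gives
\begin{equation}\label{count}\#\{j:\gamma_j\le\lambda\}\ge a_d\lambda^{d/2}-C\lambda^{(d-1)/2},\qquad1\le\lambda\le N^2,\end{equation}
where $C$ depends only on $d$.

Fix a large $N$ and a compact smooth domain $K\subset M^\circ$, with $K=M$ if $M$ is closed. Let $R=R_t\to0$. Using grids in small, almost Euclidean charts, we find disjoint cubes $Q_i=\exp_{x_i}(R[0,1]^d)\subset K$, $1\le i\le I$, in normal coordinates, with $IR^d\to|K|$. Let $p_i$ be the density of $\mu_0$ at $x_i$. Define functions supported in $Q_i$ by
$$\psi_{ij}(\exp_{x_i}Rz):=(p_iR^{d-2})^{-1/2}\psi_j(z),\qquad f_{ij}:=-R^2\gamma_j^{-1}L_0\psi_{ij}.$$
In the variable $z$, the metric divided by $R^2$ and the operator $R^2L_0$ converge smoothly to the Euclidean metric and Laplacian, uniformly in $i$. Hence $\mu_0(\langle\nn\psi_{ij},\nn\psi_{il}\rangle)=\delta_{jl}+o(1)$. Moreover, for $u=(u_i)\in(\R^n)^I$ and large $t$, the function $F=\sum_{i,j}u_{ij}f_{ij}$ satisfies $\mu_0(F)=0$ and
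\begin{equation}\label{F}\begin{split}
&\mu_0(|\nn F|^2)=(1+o(1))|u|^2,\qquad\|\Hess_F\|_\infty\sm R^{-1-d/2}\max_i|u_i|,\\
&\|F\|_{L^2(\mu_0)}\le R|u|,\qquad\|L_0F\|_{L^2(\mu_0)}\le2NR^{-1}|u|.
\end{split}\end{equation}
Define random vectors $z_i\in\R^n$ by
$$z_{ij}:=-\frac1{\sqrt{2t}}\int_0^tL_0\psi_{ij}(X_s)\d s=\sqrt{t/2}\,R^{-2}\gamma_j\,\mu_t(f_{ij}).$$
On well equidistributed paths, they can be compared with independent copies of a standard Gaussian vector $\zeta$ in $\R^n$.

\begin{lem}\label{gauss}
Let $\eta_t\to0$, and let $\varphi:\R^n\to\R$ be bounded and Lipschitz. Then
$$\limsup_{t\to\infty}\frac1I\log\E_t\Big[1_{\{W_t\le\eta_tR\}}\e^{\sum_i\varphi(z_i)}\Big]\le\log\E\,\e^{\varphi(\zeta)}.$$
\end{lem}

\begin{proof}
Let $Y_{ij}(s)$ be the martingale part of $(2t)^{-1/2}\psi_{ij}(X_s)$ under $\P_t$, with $Y_{ij}(0)=0$, and let $\Sigma_i(s)$ be the bracket matrix of $Y_i$. As the cubes are disjoint, different $Y_i$ have zero mutual brackets, and \eqref{drift} gives
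$$\sum_i|Y_i(t)-z_i|\sm t^{-1/2}R^{-d/2}=o(I).$$
The entries of $\Sigma_i(t)$ are $\mu_t(\langle\nn\psi_{ij},\nn\psi_{il}\rangle)$. Applying \eqref{taylor} to $\sum_i\pm\langle\nn\psi_{ij},\nn\psi_{il}\rangle$ with suitable signs, we get
$$\sum_i\|\Sigma_i(t)-\Id\|\sm I\big(o(1)+W_t/R+W_t^2/R^2\big).$$
Fix $\delta\in(0,1)$. On $\{W_t\le\eta_tR\}$, all but $o(I)$ indices therefore satisfy
\begin{equation}\label{good}\|\Sigma_i(t)-\Id\|<\delta,\qquad|Y_i(t)-z_i|<\delta.\end{equation}

We now complete the brackets, a classical device in martingale limit theory. Let $\tau_i$ be the first time that $\|\Sigma_i\|=1+\delta$. Averaging over $\zeta$ only, set
$$U_i(s):=\E_\zeta\exp\Big[\varphi\Big(Y_i(s\wedge\tau_i)+\{(1+\delta)\Id-\Sigma_i(s\wedge\tau_i)\}^{1/2}\zeta\Big)\Big].$$
By It\^o's formula and the heat equation, the $U_i$ are bounded martingales with zero mutual brackets. Hence
$$\E_t\prod_iU_i(t)=\big(\E\,\e^{\varphi(\sqrt{1+\delta}\,\zeta)}\big)^I.$$
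Under \eqref{good} we have $U_i(t)\ge\e^{\varphi(z_i)-C\sqrt\delta}$, and in all cases $U_i(t)\ge\e^{\varphi(z_i)-2\|\varphi\|_\infty}$. Let $t\to\infty$ and then $\delta\to0$.
\end{proof}

For fixed $\ell>0$, put $\chi_\ell(z):=\ell^2\wedge\sum_jz_j^2/\gamma_j^2$ and $S:=2t^{-1}R^4\sum_i\chi_\ell(z_i)$.

\begin{lem}\label{test}
There is a random function $F$ as in \eqref{F} with
$$|u|^2=S,\qquad\mu_t(F)\ge S,\qquad\|\Hess_F\|_\infty\sm(tR^{d-2})^{-1/2}.$$
Consequently, $W_t^2\ge(1-o(1))S$ if $tR^{d-2}\to\infty$.
\end{lem}

\begin{proof}
Let $u_i$ be the projection of $(\mu_t(f_{ij}))_j$ onto the centred ball of radius $\ell R^2\sqrt{2/t}$. The first assertion is then immediate from \eqref{F}. The second follows because \eqref{taylor} implies
\begin{equation}\label{dual}(1+\|\Hess_F\|_\infty)W_t^2\ge2(\mu_t-\mu_0)(F)-\mu_0(|\nn F|^2).\qedhere\end{equation}
\end{proof}

\begin{prp}\label{UP}
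$(1)$ If $d\le3$, $\beta=\beta_t\to\infty$ and $t\beta^{1-d/2}\to\infty$, then
$$\limsup_{t\to\infty}\beta^{-d/2}\log\E_t\,\e^{-\beta^2tW_t^2/4}\le-\kappa.$$
$(2)$ The upper bounds on the probabilities in Theorem \ref{T1}$(2)$ and $(3)$ hold.
\end{prp}

\begin{proof}
(a) \emph{Proof of} (1). Fix $b\ge1$, and take $R^2=b/\beta$ and $\eta_t=(tR^{d-2})^{-1/4}$. On $\{W_t>\eta_tR\}$ we have $\beta^2tW_t^2\ge\eta_t^{-2}R^{-d}$, so this event is negligible at speed $\beta^{d/2}$. By Lemma \ref{test},
$$\beta^2tW_t^2/4\ge(1-o(1))\frac{b^2}2\sum_i\chi_\ell(z_i).$$
Apply Lemma \ref{gauss} to $\varphi=-b^2\chi_\ell/2$, and let $\ell\to\infty$. The upper limit in (1) is then at most
$$-\frac{|K|}{2b^{d/2}}\sum_j\log\Big(1+\frac{b^2}{\gamma_j^2}\Big)
=-\frac{|K|}{b^{d/2}}\int_0^\infty\#\{j:\gamma_j\le\lambda\}\frac{b^2\,\d\lambda}{\lambda(\lambda^2+b^2)}.$$
Insert \eqref{count}, and let $N\to\infty$, $b\to\infty$ and $|K|\to|M|$ in this order. The resulting bound is $-\kappa$.

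(b) \emph{The case $d=4$.} Let $A$ be the event in Theorem \ref{T1}(2), and let $0<\eta<(1-a)/3$. Since $a_4=1/(32\pi^2)$, by \eqref{count} we can choose $\ell$ so that $\E\chi_\ell(\zeta)\ge(\log N)/(8\pi^2)-C$, with an absolute constant $C$. Use the construction above at all the scales
$$R_l:=t^{-(1-a-3\eta)/2}(N\log N)^{-l},\qquad l\ge0,\quad R_l\ge t^{-(1-\eta)/2}.$$
Their number is $O(\log t)$ and at least $(a+2\eta)\log t/(2\log(N\log N))$. Write $F_l,S_l$ for the objects of Lemma \ref{test} at scale $R_l$.

On $A$ we have $W_t\le t^{-\eta/4}R_l$ for large $t$. Lemma \ref{gauss} holds for every choice of $R_t$, and so it holds uniformly in $l$. Apply it to a small negative multiple of $\chi_\ell$, and use Chebyshev's inequality. Outside a subset of $A$ of probability at most $\exp[-cR_0^{-4}]$, we obtain
\begin{equation}\label{Sl}tS_l\ge|M|\Big(\frac{\log N}{4\pi^2}-C'\Big)\quad\text{for all }l,\end{equation}
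with an absolute constant $C'$. For $l<l'$, \eqref{F} gives
$$|\mu_0(\langle\nn F_l,\nn F_{l'}\rangle)|=|\mu_0(F_{l'}L_0F_l)|\le2N(N\log N)^{l-l'}\sqrt{S_lS_{l'}}.$$
Thus $F:=\sum_lF_l$ has $\mu_0(|\nn F|^2)\le(1+8/\log N+o(1))\sum_lS_l$, and $\|\Hess_F\|_\infty=o(1)$. If $N$ is large enough, \eqref{dual} and \eqref{Sl} give $tW_t^2\ge(a+\eta)|M|\log t/(8\pi^2)$ for large $t$, which is impossible on $A$. Hence $\P_t(A)\le\exp[-ct^{2-2a-6\eta}]$.

(c) \emph{The bound in Theorem} \ref{T1}(3). Choose $K$ with $\mu_0(K)\ge3/4$, and a compact neighbourhood $K'\subset M^\circ$ of $K$. Set $\sigma_0'=0$. Let $\sigma_i$ be the first time from $\sigma_{i-1}'$ on at which $X\in K'$, and let $\sigma_i'$ be the subsequent exit time from $B(X_{\sigma_i},\vv)$.

If $W_t\le\vv$, Chebyshev's inequality shows that the points of $K$ within $2\vv$ of the path have $\mu_0$-mass at least $1/2$. For small $\vv$, they lie within $3\vv$ of the points $X_{\sigma_i}$ with $\sigma_i\le t$. Hence $\sigma_n'\le t$ for a deterministic $n\asymp\vv^{-d}$. The Gaussian bound for exit times gives $\E[\e^{-\lambda(\sigma_i'-\sigma_i)}|\mathscr F_{\sigma_i}]\le\e^{-c_1\vv\sqrt\lambda}$ when $\lambda\ge C\vv^{-2}$. Therefore
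$$\P^\nu(W_t\le\vv,\ t<\tau)\le\exp\big[\lambda t-c_2\vv^{1-d}\sqrt\lambda\big].$$
If $t\vv^{d-2}$ is small, we may take $\sqrt\lambda=c_2\vv^{1-d}/(2t)$. The exponent becomes $-c_2^2\vv^{2-2d}/(4t)$, and it absorbs the factor $\P^\nu(t<\tau)^{-1}\sm\e^{\lambda_0t}$.
\end{proof}

\section{Lower bound estimate}

By \eqref{ent}, it suffices to construct a law $\Q$ on paths for which both $W_t$ and the entropy are small. Let $d\le3$ and $\beta=\beta_t\to\infty$, and put
$$B:=t\beta^{d/2-2},\quad\Theta:=(\log t)^8,\quad r:=\beta^{-1/2},\quad w:=\Theta/\sqrt B,\quad v_*:=B/\Theta.$$
Our main assumption is
\begin{equation}\label{H}B/\Theta^6\to\infty,\quad\text{that is,}\quad\Theta^2w\to0.\end{equation}

If $d=3$, $\pp M\ne\emptyset$ and $w>r$, we speak of the \emph{layer case}. In this case a neighbourhood of $\pp M$ is visited too rarely for our corrections, and we cover it by a tour. Fix a smooth concave function $\vartheta$ on $[0,\infty)$ with $\vartheta(u)=u$ near $0$ and $\vartheta=1$ on $[2,\infty)$. Let $\chi:=\vartheta((\rho_\pp-w)^+/r)$ in the layer case. Let $\chi:=1$ otherwise, and also for closed $4$-manifolds. Put
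$$\m:=\chi^2\mu_0/\mu_0(\chi^2),\qquad\L:=L_0+2\nn\log\chi.$$
The $\L$-diffusion is conservative in $M^\circ\cap\{\chi>0\}$, since the density of $\m$ vanishes quadratically at the boundary of this set. Let $P_s$ be its semigroup, $p_s$ its kernel with respect to $\m$, and $e_k$ $(k\ge1)$ its nonconstant orthonormal eigenfunctions, with eigenvalues $-\alpha_k$, $0<\alpha_1\le\alpha_2\le\cdots$. We identify a function $h$ with the measure $h\m$. For a signed measure $\xi$ of mass zero and for $s>0$, set
$$\|\xi\|_{-1}^2:=\sum_k\frac{\xi(e_k)^2}{\alpha_k},\qquad G_s:=\int_0^\infty\e^{-u}\|p_{s+u}\|_\infty\d u.$$

\begin{lem}\label{spec}
Uniformly in large $t$, we have $\#\{k:\alpha_k\le\lambda\}\sm\lambda^{d/2}$ for $\lambda>0$. This number is at most $(a_d|M|+o(1))\lambda^{d/2}$ as $\lambda,t\to\infty$. For $s\le1$ we have $p_s\sm s^{-(d+2)/2}$, and in the layer case also $p_s\sm w^{-2}s^{-3/2}(1+r^2/s)$. Finally, $p_{T_0}\ge\frac12$ for some constant $T_0$.
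\end{lem}

\begin{proof}
The last assertion follows from the others, and these need proof only in the layer case. In a collar of $\pp M$, the measure $\m$ and its Dirichlet form are comparable to those of the product of $\pp M$ with an interval carrying the weight $u^2\min\{1,(u-w)/r\}^2$, $u>w$. The fourth root of this weight is concave. So the weight is uniformly doubling, and on each subinterval it has Poincar\'e constant at most the squared length \cite{PW}.

By tensorization, volume doubling and the scale invariant Poincar\'e inequality hold with uniform constants. This gives a uniform spectral gap and, by \cite{St}, the bound $p_s(x,x)\sm1/\m(B(x,\sqrt s))$. The kernel estimates follow from $\m(B(x,u))\succeq u^3(w+u)^2\min\{1,u/r\}^2$ and $w>r$.

To count eigenvalues, fix a small $\eta>0$ and use Neumann bracketing. For $\lambda\ge\eta^{-2}$, cut $\{w<\rho_\pp<\eta\}$ into boxes whose side is a small multiple of $\lambda^{-1/2}$. Each box contributes one eigenvalue below $\lambda$, which makes $O(\eta\lambda^{3/2})$ in all. On $\{\rho_\pp\ge\eta\}$ we have $\L=L_0$, and Weyl's law applies. A fixed $\eta$ gives the first bound, and $\eta\to0$ gives the second.
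\end{proof}

The next lemma is a version of inequalities of Peyre \cite{Pe} and Ledoux \cite{Le}.

\begin{lem}\label{lin}
If $\sigma_0\ge a\m$ and $\sigma_1\ge b\m$ are probability measures on $M^\circ\cap\{\chi>0\}$, with $a>0$ and $b\ge0$, then
$\W_2(\sigma_0,\sigma_1)\le2\|\sigma_1-\sigma_0\|_{-1}/(\sqrt a+\sqrt b)$.
\end{lem}

\begin{proof}
By applying $P_s$ and letting $s\to0$, we may assume that both measures have bounded densities. Let $\sigma_\theta=(1-\theta)\sigma_0+\theta\sigma_1$ and $c(\theta)=(1-\theta)a+\theta b$. Let $f_u$ be the Hopf--Lax evolution of a Lipschitz function, so that $\pp_uf_u=-|\nn f_u|^2/2$. Then
$$\frac{\d}{\d u}\sigma_{\theta(u)}(f_u)\le-\frac{c(\theta)}2\m(|\nn f_u|^2)+\theta'\|\sigma_1-\sigma_0\|_{-1}\m(|\nn f_u|^2)^{1/2}\le\frac{\theta'^2\|\sigma_1-\sigma_0\|_{-1}^2}{2c(\theta)}.$$
Take $\theta(0)=0$ and $\theta'=2\sqrt{c(\theta)}/(\sqrt a+\sqrt b)$, so that $\theta(1)=1$. Integrate over $[0,1]$ and use Kantorovich duality.
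\end{proof}

We now estimate the fluctuations of a perturbed diffusion. It is essential that no bound on $\nn h$ is required, because our drifts may be very large.

\begin{lem}\label{noise}
Let $h$ be a probability density in the form domain of $\L$, with $\|h-1\|_\infty\le\theta\le\frac12$. Let $X$ be the stationary diffusion with generator $\L+\nn\log h$, and let $\xi:=\int_0^T\delta_{X_u}\d u-Th\m$.

$(1)$ If $0\le c_k\le\bar c_k$ and $\bar c_k$ is non-increasing, then
$$\E\sum_kc_k\xi(e_k)^2\le\frac{2T}{1-\theta}\bigg\{\Big(\sum_k\frac{c_k}{\alpha_k}\Big)^{1/2}+3\theta\Big(\sum_k\frac{\bar c_k}{\alpha_k}\Big)^{1/2}\bigg\}^2.$$

$(2)$ If $s\ge t^{-C}$, then with probability at least $1-1/t$,
$$\|P_{2s}\xi\|_\infty\sm(\log t)\big(\sqrt{TG_s}+G_s\big).$$
\end{lem}

\begin{proof}
Write $\bar f=f-\m(hf)$.

(1) By reversibility and the spectral theorem,
$$\E\,\xi(f)^2\le2T\sup_u\frac{\m(h\bar fu)^2}{\m(h|\nn u|^2)}\le\frac{2T}{1-\theta}\|h\bar f\|_{-1}^2.$$
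If $\m(f)=0$, then $h\bar f=f+Af$, where $Af:=(h-1)f-h\,\m((h-1)f)$. The operator $A$ has norm at most $3\theta$ on the centred functions in $L^2(\m)$. So the matrix $\m(e_lAe_k)^2$ has row and column sums at most $9\theta^2$. By the rearrangement inequality for doubly substochastic matrices,
$$\sum_kc_k\|Ae_k\|_{-1}^2\le\sum_{k,l}\frac{\bar c_k}{\alpha_l}\m(e_lAe_k)^2\le9\theta^2\sum_k\frac{\bar c_k}{\alpha_k}.$$
Minkowski's inequality now gives (1).

(2) We use the Feynman--Kac approach to Bernstein inequalities, see \cite{GGW}. Let $f=p_s(x,\cdot)$ and $g=(1-\L)^{-1}f$, so that $0<g\le G_s$. Integration by parts and $\langle\nn g,\nn(v^2/g)\rangle\le|\nn v|^2$ give
$$\m(fv^2)\le G_s\,\m(fv^2/g)\le G_s\,\m(v^2+|\nn v|^2).$$
Let $\m(hu^2)=1$ and $\mathscr E=\m(h|\nn u|^2)$, and write $u=c+v$ with $\m(hv)=0$. The last display and the Poincar\'e inequality yield
$$|\m(h\bar fu^2)|=|2c\,\m(hfv)+\m(h\bar fv^2)|\sm\sqrt{G_s\mathscr E}+G_s\mathscr E.$$
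So, for $|\lambda|$ at most a small multiple of $1/G_s$,
$$\log\E\,\e^{\lambda\xi(f)}\le T\sup_u\{\lambda\m(h\bar fu^2)-\mathscr E\}\sm TG_s\lambda^2.$$
Hence $(\E|P_s\xi(x)|^p)^{1/p}\sm p(\sqrt{TG_s}+G_s)$ for all $x$ and $p\ge1$. As in \cite{WZ}, we pass to the supremum by $\|P_{2s}\xi\|_\infty\le\|p_s\|_\infty^{1/p}\|P_s\xi\|_{L^p(\m)}$. Take $p=\log t$ and apply Markov's inequality.
\end{proof}

\begin{prp}\label{LOW}
Let $d\le3$ and $\beta\to\infty$. Assume \eqref{H}, or that $M$ is a closed surface and $\beta\le t^C$. Then
$$\liminf_{t\to\infty}\beta^{-d/2}\log\E_t\,\e^{-\beta^2tW_t^2/4}\ge-\kappa.$$
\end{prp}

\begin{proof}
In (a)--(e) we assume \eqref{H}, which implies $\beta\le t^2$. Fix $\delta\in(0,\frac12)$ and put $q=1-\delta$.

(a) \emph{Parameters.} There is a polynomial $g$ in $\e^{-x}$, without constant term, such that
\begin{equation}\label{g}g(x)^2+\frac{(1-g(x))^2}{x^2}\le\frac{1+\delta}{1+x^2},\qquad x>0.\end{equation}
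Indeed, with $g_*=(1+x^2)^{-1}$ the left side equals $g_*+(1+x^{-2})(g-g_*)^2$, so we need $|g-g_*|\le\sqrt\delta\,xg_*$. Take a continuous $g_1$ of compact support with $0\le g_1\le g_*$ and $g_1=g_*$ on $[0,2/\sqrt\delta]$. In the variable $y=\e^{-x}$, the function $(g_1-y)/(y(1-y))$ is continuous on $[0,1]$. It suffices to approximate it uniformly by a polynomial.

Let
$$\beta_j:=\min\big\{\beta q^{j/2},\ (tq^j/v_*)^{2/(4-d)}\big\},\qquad0\le j<J,$$
where $J$ is the first index at which this minimum is at most $1$. Then $\beta_0=\beta$ and $J\sm\log\beta$. Put $K_j:=g(-\L/\beta_j)$ for $j<J$, and $\beta_J:=1$, $K_J:=0$. Let $\gamma=\frac14$ if $d=1$ and $\gamma=0$ otherwise, and let $\theta_j:=\beta_j^{-\gamma}/\log t$.

Fix $c>0$ and let $1\le b\le\beta$. By Lemma \ref{spec}, $G_{c/b}\sm b^{d/2}$. If $d=3$, we also have $G_{c/b}\sm w^{-2}b^{1/2}$. For closed $M$ and in the layer case this follows from the kernel bounds, and in the remaining case from $b\le r^{-2}\le w^{-2}$. Since $w^{-2}=v_*/\Theta\ge1$ and $tq^j\ge v_*\beta_j^{2-d/2}$, we get in all cases
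\begin{equation}\label{feas}G_{c/\beta_j}\sm tq^j\,\Theta^{-1}\beta_j^{-2\gamma},\qquad j<J.\end{equation}

(b) \emph{Construction of $\Q$.} First condition $X_0$ to lie in a fixed compact subset of $M^\circ$ of positive $\nu$-measure.

Let $t':=t\mu_0(1-\chi^2)$, which vanishes except in the layer case. In that case $t'\asymp tw^3=\Theta^2w/r$. We then condition the path on $[0,t']$ to be a tour, with precision $r$, of the normalization of $(1-\chi^2)\mu_0$. The covering numbers are $\sm u^{-2}+wu^{-3}$, so $D\sm\log t+w/r\sm t'$. By Lemma \ref{tour}, the entropy cost is at most a constant times
\begin{equation}\label{layer}t'r^{-2}\asymp\Theta^2w\,\beta^{3/2}=o(\beta^{3/2}).\end{equation}

Next run the $L$-diffusion for one unit of time. Condition it to stay in a fixed compact set $K'\subset M^\circ$, and to have an occupation measure $O$ with $\|O-\m\|_{-1}\le C$. For suitable $K'$ and $C$, this event has probability bounded below. To see this, let $G^D$ be the Dirichlet kernel of $(1-L)^{-1}$. Multiplying test functions by a cutoff shows that $\|O-\m\|_{-1}^2\sm(O\otimes O)(G^D)$ when $O$ is carried by $K'$. Since $d\le3$, the Markov property gives
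$$\E^x[(O\otimes O)(G^D);1<\tau]\le2\int_0^1\!\int_0^\infty\e^{-v}\|p^D_{u+v}\|_\infty\d v\,\d u<\infty,$$
and Markov's inequality applies. The endpoint of this initial piece has law $\sm\m$.

The rest of the path consists of stages $j=0,\dots,J$, each preceded by a connector of duration $T_0$. Let
$$T:=t-t'-1-(J+1)T_0\sim t,\qquad v_j:=Tq^j.$$
Stage $j$ lasts $t_j:=\delta v_j$ if $j<J$, and $t_J:=v_J$. Thus $v_j=\sum_{i\ge j}t_i$. Start with $h_0=1$, and define $\Omega_j:=\{\|h_i-1\|_\infty\le\theta_i\text{ for all }i\le j\}$.

On $\Omega_j$, the $j$-th connector is an $\L$-bridge from the current position to a point drawn from $h_j\m$. Stage $j$ is then the diffusion with generator $\L+\nn\log h_j$. With $O_j$ its occupation measure, put
\begin{equation}\label{rec}\xi_j:=O_j-t_jh_j\m,\qquad h_{j+1}:=h_j-\frac{K_j\xi_j}{v_{j+1}}.\end{equation}
Off $\Omega_j$, run the connector and the stage with $1$ in place of $h_j$, and put $\xi_j:=0$, $h_{j+1}:=h_j$. This defines $\Q$.

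Given the path before the $j$-th connector, stage $j$ is stationary. So the $\xi_j$ are martingale differences, and Lemma \ref{noise} applies to them conditionally. Each connector has density at most $4$ with respect to the $\L$-diffusion. It follows that its law is at most a constant times that of the stationary $\L$-diffusion, and that $X_s$ has law $\sm\m$ for $s\ge t'+1$.

Let $U$ be the total occupation measure of the initial piece and the connectors, minus its mass times $\m$. By Lemma \ref{noise}(1) with $h=1$, we have $\E_\Q\|U\|_{-1}^2\sm J^2=o(B)$. Summing the identities $v_{j+1}h_{j+1}=v_jh_j-t_jh_j-K_j\xi_j$ over $j<J$, we find that on $\Omega_J$
\begin{equation}\label{id}\int_{t'}^t\delta_{X_s}\d s=(t-t')\m+Z+U,\qquad Z:=\sum_{j=0}^J(1-K_j)\xi_j.\end{equation}

(c) \emph{Uniform bounds.} The operator $K_j$ is a fixed linear combination of $P_{l/\beta_j}$, $l\ge1$. By Lemma \ref{noise}(2) and \eqref{feas}, with probability at least $1-1/t$,
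$$\|K_j\xi_j\|_\infty/v_{j+1}\sm(\log t)^{-3}\beta_j^{-\gamma}.$$
As $J\sm\log t$ and $\beta_j$ decreases, this gives $\Q(\Omega_J)\to1$. Put $s:=\delta/\beta$. The same lemma and \eqref{feas} for $j=0$ bound $\|P_s\xi_j\|_\infty$ by $Ct(\log t)^{-3}$. Therefore
$$\Omega:=\Omega_J\cap\{\|P_sZ\|_\infty\le t/\log t\}\quad\text{satisfies}\quad\Q(\Omega)\to1.$$

(d) \emph{Entropy.} On $[0,u]$, the $\L$-diffusion has density
$$\frac{(\chi\phi_0)(X_u)}{(\chi\phi_0)(X_0)}\exp\Big[\lambda_0u-\int_0^u\frac{L_0\chi}\chi(X_v)\d v\Big]$$
with respect to the $L$-diffusion, on paths that stay in $M^\circ\cap\{\chi>0\}$. We use this from time $t'+1$ on. The prefactor is bounded, and the term $\lambda_0u$ is offset by $\P^\nu(t<\tau)\sm\e^{-\lambda_0t}$. In the layer case, $L_0\rho_\pp\ge0$ near $\pp M$, so $-L_0\chi/\chi\le Cr^{-2}1_{\{\rho_\pp<w+2r\}}$. The expected contribution of this term is at most $Ctw^2/r\sm t'r^{-2}$, which is negligible by \eqref{layer}.

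The connectors cost $O(J)$. By Girsanov's theorem, on $\Omega_j$ stage $j$ costs $\frac14t_j\m(|\nn h_j|^2/h_j)$ relative to the $\L$-diffusion. The increments in \eqref{rec} are orthogonal and $\sum_{i>j}t_i=v_{j+1}$, so
\begin{equation}\label{cost}\Ent(\Q|\P_t)\le(1+o(1))H+o(\beta^{d/2}),\qquad H:=\sum_{j<J}\frac{\E_\Q\m(|\nn K_j\xi_j|^2)}{4v_{j+1}}.\end{equation}

(e) \emph{The constant.} Let $S(b):=\sum_k(b^2+\alpha_k^2)^{-1}$. By Lemma \ref{spec}, $S(b)\sm b^{d/2-2}$ for $b\ge1$, and $S(b)\le(\kappa d/2+o(1))b^{d/2-2}$ as $b,t\to\infty$. The sum $\sum_k\{\alpha_k(\alpha_k+b)\}^{-1}$ is at most a constant times $b^{-1}$, $b^{-1}\log(2b)$ and $b^{-1/2}$ for $d=1,2,3$ respectively. Apply Lemma \ref{noise}(1) with $\bar c_k=2/(\alpha_k+\beta_j)$. By the choice of $\theta_j$, uniformly in $j$ and $b\ge\beta_j$,
\begin{equation}\label{var}\E_\Q\sum_k\frac{\alpha_k\,\xi_j(e_k)^2}{b^2+\alpha_k^2}\le2t_j\big\{S(b)+o(1)\beta_j^{d/2-2}\big\}.\end{equation}
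For the last stage, $\E_\Q\|\xi_J\|_{-1}^2\sm v_J\le t\beta^{-2}+v_*=o(B)$.

Now use orthogonality, the inequality $1/v_{j+1}\le\beta^2/(qT\beta_j^2)$, \eqref{g} at $x=\alpha_k/\beta_j$, and \eqref{var}. They give
\begin{align*}
H+\frac{\beta^2}{4t}\E_\Q\|Z\|_{-1}^2
&\le\frac{(1+\delta)\beta^2}{4qT}\sum_{j<J}\E_\Q\sum_k\frac{\alpha_k\,\xi_j(e_k)^2}{\beta_j^2+\alpha_k^2}+o(\beta^{d/2})\\
&\le\frac{(1+\delta)\delta\beta^2}{2q}\sum_{j<J}q^j\big\{S(\beta_j)+o(1)\beta_j^{d/2-2}\big\}+o(\beta^{d/2}).
\end{align*}
If $\beta_j=\beta q^{j/2}$, then $\beta^2q^j\beta_j^{d/2-2}=\beta^{d/2}q^{jd/4}$. Otherwise this quantity equals $\beta^{d/2}/\Theta$, and such terms add up to $o(\beta^{d/2})$. By dominated convergence,
\begin{equation}\label{const}H+\frac{\beta^2}{4t}\E_\Q\|Z\|_{-1}^2\le(\kappa_\delta+o(1))\beta^{d/2},\qquad\kappa_\delta:=\frac{\kappa\,d\,\delta(1+\delta)}{4q(1-q^{d/4})}.\end{equation}
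Note that $\kappa_\delta\to\kappa$ as $\delta\to0$. Since $|g|\le2$, \eqref{var} with $b=1/s$ also gives
\begin{equation}\label{high}\E_\Q\|(1-P_s)Z\|_{-1}^2\le(C\delta^{2-d/2}+o(1))B,\end{equation}
where $C$ does not depend on $\delta$.

On $\Omega$, apply Lemma \ref{lin} twice: from $\m$ to $\m+P_sZ/(t-t')$, and from there to the normalization of \eqref{id}. Adding the tour, by convexity of $\W_2^2$ we obtain
\begin{equation}\label{Wb}tW_t^2\le Ct'r^2+\frac{1+o(1)}t\big(\|Z\|_{-1}+3\|(1-P_s)Z+U\|_{-1}\big)^2.\end{equation}
Combining \eqref{layer}, \eqref{cost} and \eqref{const}--\eqref{Wb},
$$\Ent(\Q|\P_t)+\tfrac14\beta^2t\,\E_\Q[W_t^21_\Omega]\le\big(\kappa_\delta+C\delta^{1-d/4}+o(1)\big)\beta^{d/2}.$$
Now apply \eqref{ent}, and let $t\to\infty$ and then $\delta\to0$.

(f) \emph{Closed surfaces.} It remains to treat $t^{1/2}\le\beta\le t^C$. Here $B=t/\beta$ may be small, so the connectors and the last stage must be corrected too. Take $\beta_j:=\beta q^{j/2}$, and let $J$ be the first index with $tq^J\le\Theta$. Omit the initial piece and the last connector, adjust $T$ accordingly, and let $Z:=\sum_{j<J}(1-K_j)\xi_j$. Now $G_{c/\beta_j}\sm\log t\sm v_j(\log t)^{-7}$, which suffices for (c). So \eqref{const} and \eqref{high} still hold.

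Let $O$ be the occupation measure of the $L$-diffusion on $[0,T_0]$. We have $\sum_{\alpha_k\le\lambda}e_k(y)^2\le\e\,p_{1/\lambda}(y,y)\sm\lambda$ for $\lambda\ge\alpha_1$. So, for every $x$, the Markov property gives
$$\E^x\|(1-P_{1/\beta})O\|_{-1}^2\le2T_0\sup_y\sum_k\frac{(1-\e^{-\alpha_k/\beta})^2e_k(y)^2}{\alpha_k^2}\sm\frac1\beta.$$
It also gives $\E^x[(P_{1/(2\beta)}O)(y)^p]\le p!\,(C\log t)^p$ for integers $p\ge1$. The connectors have density at most $4$, so $\E_\Q\|(1-P_{1/\beta})U\|_{-1}^2\sm J^2/\beta=o(B)$. As in Lemma \ref{noise}(2), we also get $\|P_{1/\beta}U\|_\infty\sm(\log t)^3$ with probability tending to one.

Since $v_J\asymp\Theta$, the density $\sigma:=h_J-P_{1/\beta}U/v_J$ takes values in $[\frac12,2]$ with probability tending to one. Include this event in $\Omega$, and replace $\sigma$ by $1$ if it fails. Let the last stage be a tour of $\sigma$ with duration $v_J$ and precision $R=\Theta r$. As $D\sm\log t$, its entropy cost is $\sm\Theta/R^2=o(\beta)$. On $\Omega$,
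$$t\mu_t=t\mu+Z+(1-P_{1/\beta})U+(O_J-v_J\sigma).$$

Let $(\sigma_u)_{0\le u\le1}$ be the displacement interpolation from $\sigma$ to $O_J/v_J$. The Jacobian inequality of \cite{CMS} bounds the density of $\sigma_u$ by $C(1-u)^{-2}$. Put $\eta=t^{-1/4}$. Integrating a test function along the interpolation gives $\|\sigma_{1-\eta}-\sigma\|_{-1}\sm R/\eta$, and so $v_J^2\|\sigma_{1-\eta}-\sigma\|_{-1}^2=o(B)$. Replacing $O_J$ by $v_J\sigma_{1-\eta}$ moves $\mu_t$ by a squared distance $\sm v_J\eta^2R^2/t=o(1/(t\beta))$. Thus \eqref{Wb} holds up to negligible terms, with $U$ replaced by $(1-P_{1/\beta})U+v_J(\sigma_{1-\eta}-\sigma)$, and we conclude as in (e).
\end{proof}

\begin{prp}\label{LOW4}
The lower bounds on the probabilities in Theorem \ref{T1}$(2)$ and $(3)$ hold.
\end{prp}

\begin{proof}
For (3), apply Lemma \ref{tour} with $\nu(K)>0$, $\sigma=\mu_0$, $T=t$ and $R=\vv/C$, and note that $T+D\sm R^{2-d}$.

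For (2), fix $a'\in(0,a)$, a small $\eta>0$ and a large integer $J$. Use the stages and connectors of the preceding proof, with no tour or initial piece, and with
$$q=\tfrac12,\qquad\beta=t^{1-a'},\qquad K_j=P_{1/\beta}\ \ (j<J),\qquad\theta_j=1/\log t,\qquad s=t^{\eta-1}.$$
Since $G_u\sm1/u$, the argument in (c) gives $\Q(\Omega)\to1$. The computation in (d) and Lemma \ref{noise}(1), with $\bar c_k=\beta\e^{-\alpha_k/\beta}$, give $\Ent(\Q|\P_t)\sm\beta^2$. The same lemma with $\bar c_k=\e^{-2\alpha_k/t}/\alpha_k$, and Weyl's law, give
\begin{align*}
\E_\Q\|P_{1/t}Z\|_{-1}^2&\le(a'+2^{-J}+o(1))\frac{|M|}{8\pi^2}\,t\log t,\\
\E_\Q\|(P_{1/t}-P_s)Z\|_{-1}^2&\le(\eta+o(1))\frac{|M|}{8\pi^2}\,t\log t.
\end{align*}
Moreover, $\W_2(\mu_t,P_{1/t}\mu_t)^2\sm1/t$, and $\|P_{1/t}U\|_{-1}^2\sm t$ because $U$ has bounded variation. Apply Lemma \ref{lin} from $\mu$ to $\mu+P_sZ/t$, and from there to $P_{1/t}\mu_t$. If $\eta$ and $2^{-J}$ are small enough, we obtain
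$$\E_\Q[W_t^21_\Omega]\le a''\frac{|M|\log t}{8\pi^2t}$$
for some $a''<a$ and all large $t$. By Markov's inequality, the event $A$ in Theorem \ref{T1}(2) has $\Q(A)\ge1-a''/a-o(1)$. So \eqref{ent} gives $-\log\P_t(A)\sm t^{2-2a'}$. Let $a'\uparrow a$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{T1}]
Parts (2) and (3) are contained in Propositions \ref{UP} and \ref{LOW4}. For (1), put
$$\beta_*:=\Big(\frac{\kappa d}{t\vv^2}\Big)^{\frac2{4-d}},\qquad n_t:=\beta_*^{d/2},\qquad Y:=W_t^2/\vv^2.$$
Fix $u>0$ and take $\beta^2=4u\beta_*^2/(\kappa d)$. Then $B\asymp t^2\vv^2$, so Propositions \ref{UP}(1) and \ref{LOW} apply. They give
$$\lim_{t\to\infty}\frac1{n_t}\log\E_t\,\e^{-un_tY}=\Lambda(u):=-\kappa\Big(\frac{4u}{\kappa d}\Big)^{d/4}.$$
At $u_0:=\kappa d/4$ we have $-\Lambda'(u_0)=1$. Chebyshev's inequality yields
$$\limsup_{t\to\infty}n_t^{-1}\log\P_t(Y\le1)\le\Lambda(u_0)+u_0=-\kappa(1-d/4).$$
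For $u>u_0$, the differentiability of $\Lambda$ implies that $Y\to-\Lambda'(u)<1$ in probability under the law proportional to $\e^{-un_tY}\P_t$. So the lower limit is at least $\Lambda(u)-u\Lambda'(u)$. Letting $u\downarrow u_0$, we obtain
$$-\log\P_t(W_t\le\vv)\sim\kappa\Big(1-\frac d4\Big)\Big(\frac{\kappa d}{t\vv^2}\Big)^{\frac d{4-d}}.$$
For $d=1,2,3$, the ratio $\kappa/|M|$ equals $1/\sqrt2$, $1/8$ and $1/(6\sqrt2\pi)$ respectively. This proves \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Girsanov's theorem, the law $\Q$ of an admissible process satisfies $\Ent(\Q|\P^x)\le Et/4$. Conversely, every law with this entropy bound is realized by an admissible drift, namely its F\"ollmer drift \cite{Fo,Leo}. In particular, $\P^x(\cdot|W_t\le\vv)$ is admissible when $-\log\P^x(W_t\le\vv)\le Et/4$, and then $\mathscr R_t(E)\le\vv^2$. With Theorem \ref{T1}(1) and (2), this gives the upper bounds for $d=2,3,4$. For $d\ge5$, take $b=0$ and use \cite{WZ}.

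For the lower bounds, let $\Q$ be admissible. If $d=2,3$, then \eqref{ent} and Proposition \ref{UP}(1) give
$$\tfrac14\beta^2t\,\E_\Q W_t^2\ge(\kappa-o(1))\beta^{d/2}-\tfrac14Et,$$
where we choose $\beta$ by $\kappa(4-d)\beta^{d/2}=Et$. Hence $\E_\Q W_t^2\ge(\kappa d-o(1))\beta^{d/2-2}/t$, which is the stated value. If $d\ge4$, let $A$ be the event in Theorem \ref{T1}(2) with any $a<\frac12$, or for $d\ge5$ the event in Theorem \ref{T1}(3) with $\vv=ct^{-1/(d-2)}$. Then $-t^{-1}\log\P^x(A)\to\infty$. By \eqref{ent}, $\Q(A)\to0$ uniformly over admissible $\Q$, which gives the remaining lower bounds.
\end{proof}

\end{document}
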